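\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Cx}{\mathbb C^\times}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\cc}{\mathcal C}
\newcommand{\alg}{\mathcal A}
\newcommand{\asym}{\mathcal A^{\mathrm{sym}}}
\newcommand{\acyc}{\mathcal A^{\mathrm{cyc}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\uqlg}{U_q(\mathcal L\mathfrak g)}
\newcommand{\E}{\mathsf E}
\newcommand{\HH}{\mathsf H}
\newcommand{\K}{\mathsf K}
\newcommand{\G}{\mathsf G}
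\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Integrability and $\ell$-root operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a simple Lie algebra $\g$ and finite sets $\PP$ of spectral parameters, Young attached an algebra of $\ell$-root operators. His theorem states that it receives a homomorphism from $\uqlg$ through which every finite-dimensional representation with poles in $\PP$ factors. We give a short elementary proof. The main point is that the raising and lowering operators are nilpotent in each truncation of the algebra, so the Serre relations hold automatically. The statement needs one correction: of the two forms of the Serre relations that Young treats as equivalent, it must be read with the symmetrized one. With the cyclic form the homomorphism still exists, but we exhibit a simple $U_q(\mathcal L\mathfrak{sl}_3)$-module that does not factor through it.
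\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional representation of the quantum loop algebra $\uqlg$ splits into generalized eigenspaces for Drinfeld's commuting currents. The eigenvalues, or \emph{$\ell$-weights}, are what the $q$-character of Frenkel and Reshetikhin records \cite{FR}. The raising and lowering generators $x^\pm_{i,n}$ are badly adapted to this splitting, since each of them typically spreads one $\ell$-weight space over several others.

Young \cite{Young} proposed a remedy. For a tuple $\PP=(\PP_i)_{i\in I}$ of finite subsets of $\Cx$ he defined an algebra whose generators $\E^\pm_{i,a,m}$, $a\in\PP_i$, each shift $\ell$-weights by a single simple $\ell$-root. His main result \cite[Theorem 4.4]{Young} has two halves: $\uqlg$ maps to this algebra, and every object of the category $\cc_\PP$ of finite-dimensional representations with poles prescribed by $\PP$ is a pull-back along that map.\footnote{Statements and numbering are quoted from the arXiv text of \cite{Young}.}

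The argument in \cite{Young}, the only one we know of, handles the Serre relations by means of sticking graphs, an inspection of the rank two Cartan matrices, and a polynomial identity of Jing \cite{Jing}. For the second half it uses an induction in triangular bases, a confluent Vandermonde determinant, and the description of the ring of $q$-characters by Frenkel and Mukhin \cite{FM}. The proof below needs none of these and is uniform in $\g$. It rests on three observations.
\begin{itemize}
\item If the currents are viewed as linear maps on $\C[t,t^{-1}]$, then Young's relations, apart from the Serre relations, are Drinfeld's written in a basis given by the Chinese remainder theorem.
\item Since $\PP_i$ is finite, the quadratic relations make the raising and lowering operators nilpotent in every truncation of the algebra. A rank one computation then gives the Serre relations.
\item The same computation, with a highest weight argument, shows that the generators attached to a point act by zero unless some $\ell$-weight has a pole there.
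\end{itemize}

\medskip
One correction to the statement is unavoidable. The Serre relations appear in \cite{Young} in two forms. The \emph{symmetrized} form is the one that the proof of the theorem compares with $\uqlg$. The \emph{cyclic} form is the one printed in the definition of the algebra. They are asserted to be equivalent in \cite[Proposition 5.4]{Young}, but they are not. We prove the whole theorem for the symmetrized form, for all $\g$, all $\PP$ and all objects of $\cc_\PP$. For the cyclic form we prove the first half and show that \emph{the second half is false}.

\medskip
Several of the ideas have earlier sources. That integrability implies the Serre relations is shown for quantum groups in \cite[Appendix B]{KMPY}. Gautam and Toledano Laredo apply this principle to loop presentations \cite[Appendix A]{GTL1}, \cite[\S2]{GTL2}, together with Levendorskii's reduction to zero modes \cite{Lev}. What we add is that it applies inside Young's algebra itself, and that polarization can replace the reduction. Rationality of the currents goes back to \cite{BK}, and we obtain it as in \cite[\S3.6]{GTL2}. The closest result to our Proposition \ref{poleprop} is its Yangian analogue, due to Gautam and Wendlandt \cite{GW}. Our passage from the Cartan currents to the raising and lowering currents is the argument of \cite[\S3.3]{GW}. Reordering arguments like those of Lemma \ref{orderlem} appear in \cite[\S5.1, \S6.2]{Young}. None of these results is assumed here.

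\medskip
We fix conventions in \S\ref{background} and state the theorem in \S\ref{statement}. The whole proof is in \S\ref{proofsec}. The counterexample for the cyclic relations is given in \S\ref{cycsec}.

\section{Background: currents and $\ell$-weights}\label{background}

\subsection{Cartan data}
We write $(C_{ij})_{i,j\in I}$ for the Cartan matrix of the complex simple Lie algebra $\g$, and $r_i$ for the coprime positive integers making $B_{ij}=r_iC_{ij}$ symmetric. The parameter $q\in\Cx$ is transcendental, although we only use that it is not a root of unity. Put $q_i=q^{r_i}$ and $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, and let $\binom nm_q$ be the corresponding binomial coefficient. Algebras are associative and unital over $\C$.

\subsection{Quantum loop algebras}
Drinfeld's generators \cite{Drinfeld} of $\uqlg$ are $x^\pm_{i,n}$ ($n\in\Z$), $k_i^{\pm1}$ and $h_{i,n}$ ($n\neq0$). Define $\phi^\pm_{i,n}$ for all $n\in\Z$ by
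\[
\phi_i^\pm(u)=\sum_{n\in\Z}\phi^\pm_{i,n}u^n
=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{n>0}h_{i,\pm n}u^{\pm n}\Big).
\]
Let $R=\C[t,t^{-1}]$, and define linear maps $x_i^\pm,\Phi_i:R\to\uqlg$ by
\[
x_i^\pm(t^n)=x^\pm_{i,n},\qquad
\Phi_i(t^n)=\frac{\phi^+_{i,n}-\phi^-_{i,n}}{q_i-q_i^{-1}}.
\]
The $\Phi_i(t^n)$ can be used as generators instead of the $h_{i,n}$. The defining relations then read as follows, for all $f,g\in R$. The $k_i$ are invertible, all the $k_i$ and $\Phi_j(f)$ commute with one another, and
\begin{equation}\label{U1}
\Phi_i(1)=\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\qquad
k_ix_j^\pm(g)k_i^{-1}=q^{\pm B_{ij}}x_j^\pm(g),\qquad
[x_i^+(f),x_j^-(g)]=\delta_{ij}\Phi_i(fg).
\end{equation}
For $G\in\{x_i^\pm,\Phi_i\}$ and $c=q^{\pm B_{ij}}$,
\begin{equation}\label{U2}
G(tf)\,x_j^\pm(g)-c\,G(f)\,x_j^\pm(tg)=c\,x_j^\pm(g)\,G(tf)-x_j^\pm(tg)\,G(f).
\end{equation}
We call all of the above the \emph{quadratic relations}. There remain the \emph{Serre relations}: for $i\neq j$, $s=1-C_{ij}$ and $f_1,\dots,f_s,g\in R$,
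\begin{equation}\label{Serre}
\sum_{\pi\in\Sigma_s}\sum_{r=0}^s(-1)^r\binom sr_{q_i}
x_i^\pm(f_{\pi(1)})\cdots x_i^\pm(f_{\pi(r)})\,x_j^\pm(g)\,
x_i^\pm(f_{\pi(r+1)})\cdots x_i^\pm(f_{\pi(s)})=0,
\end{equation}
where $\Sigma_s$ is the symmetric group.

Usually \eqref{U2} is imposed for $G(t^n)=\phi^+_{i,n}$ and $G(t^n)=\phi^-_{i,n}$ separately, in place of $G=\Phi_i$. To see that this is equivalent, take $f=t^n$. The relation for $\phi^+$ with $n<0$, and that for $\phi^-$ with $n\ge0$, is either empty or the second relation in \eqref{U1}. So for each $n$ one of the two already holds, and the other is equivalent to their difference.

In terms of the $h_{i,n}$ these relations take the familiar form $[h_{i,n},x^\pm_{j,m}]=\pm\frac1n[nB_{ij}]_q\,x^\pm_{j,n+m}$. Hence the linear map $h_i:t\C[t]\to\uqlg$ with $h_i(t^n)=n\,h_{i,n}/[nB_{ii}]_q$ satisfies
\begin{equation}\label{hx}
[h_i(f),x_i^\pm(g)]=\pm x_i^\pm(fg).
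\end{equation}

\subsection{The categories $\cc_\PP$}
Let $V$ be a finite-dimensional $\uqlg$-module. On a common eigenvector of all the $\phi^\pm_{i,n}$, each $\phi_i^+(u)$ acts by a scalar series $\gamma_i(u)$. The tuples $(\gamma_i(u))_{i\in I}$ arising in this way are the \emph{$\ell$-weights} of $V$. Each $\gamma_i(u)$ is the Taylor series of a rational function, as we shall see again in \eqref{pfrac}.

Fix finite sets $\PP_i\subset\Cx$, $i\in I$. The category $\cc_\PP$ consists of those $V$ such that, for every $\ell$-weight of $V$ and every $i$, the poles of $\gamma_i(u)$ lie in $\{a^{-1}:a\in\PP_i\}$.

\section{The algebra $\alg$ and the main theorem}\label{statement}

\subsection{Generators, relations and completion}
Take generators
\[
\K_i^{\pm1},\quad\E^\pm_{i,a,m},\quad\HH_{i,a,m}\qquad(i\in I,\ a\in\PP_i,\ m\in\Z_{\ge0}).
\]
Young's relations \cite[\S4.1]{Young}, leaving aside the Serre relations, are these. The elements $\K_i^{\pm1}$ are mutually inverse, all the $\K_i$ and $\HH_{j,b,n}$ commute with one another, and
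\begin{equation}\label{A1}
\begin{gathered}
\sum_{a\in\PP_i}\HH_{i,a,0}=\frac{\K_i-\K_i^{-1}}{q_i-q_i^{-1}},\qquad
\K_i\E^\pm_{j,b,n}\K_i^{-1}=q^{\pm B_{ij}}\E^\pm_{j,b,n},\\
[\E^+_{i,a,m},\E^-_{j,b,n}]=\delta_{ij}\delta_{ab}\HH_{i,a,m+n}.
\end{gathered}
\end{equation}
For $\G\in\{\E^\pm,\HH\}$ and $c=q^{\pm B_{ij}}$,
\begin{multline}\label{A2}
(a-bc)\,\G_{i,a,m}\E^\pm_{j,b,n}+a\,\G_{i,a,m+1}\E^\pm_{j,b,n}-bc\,\G_{i,a,m}\E^\pm_{j,b,n+1}\\
=(ac-b)\,\E^\pm_{j,b,n}\G_{i,a,m}+ac\,\E^\pm_{j,b,n}\G_{i,a,m+1}-b\,\E^\pm_{j,b,n+1}\G_{i,a,m}.
\end{multline}
For $N\geq1$, let $\alg_N=\alg_N(\PP)$ be the algebra defined by these relations together with $\E^\pm_{i,a,m}=\HH_{i,a,m}=0$ for $m\ge N$. Set $\alg=\varprojlim\alg_N$.

\subsection{Two forms of the Serre relations}
Let $i\ne j$ and $s=1-C_{ij}$. Abbreviate $\mathsf X_k=\E^\pm_{i,a_k,m_k}$ for $1\le k\le s$, and $\mathsf Z=\E^\pm_{j,b,n}$. The \emph{symmetrized} relations are
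\begin{equation}\label{sym}
\sum_{\pi\in\Sigma_s}\sum_{r=0}^s(-1)^r\binom sr_{q_i}
\mathsf X_{\pi(1)}\cdots\mathsf X_{\pi(r)}\,\mathsf Z\,\mathsf X_{\pi(r+1)}\cdots\mathsf X_{\pi(s)}=0,
\end{equation}
for all values of the indices. The \emph{cyclic} relations are
\begin{equation}\label{cyc}
\sum_{r=0}^s(-1)^r\binom sr_{q_i}
\mathsf X_{r+1}\cdots\mathsf X_s\,\mathsf Z\,\mathsf X_1\cdots\mathsf X_r=0,
\end{equation}
for all $m_1,\dots,m_s,n$, whenever $a_k=bq^{\mp B_{ij}\mp(k-1)B_{ii}}$ for every $k$. Imposing \eqref{sym}, respectively \eqref{cyc}, on each $\alg_N$ and taking the inverse limit gives algebras $\asym$ and $\acyc$. These are the two versions of the completed algebra of \cite{Young}.

\subsection{Main result}
\begin{thm}\label{mainthm}
\leavevmode
\begin{enumerate}[(i)]
\item The relations \eqref{sym} hold in every $\alg_N$. Thus $\asym=\alg$.
\item There is an algebra homomorphism $\theta_\PP:\uqlg\to\alg$ such that $k_i\mapsto\K_i$ and, for $f\in R$,
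\[
x_i^\pm(f)\mapsto\sum_{a\in\PP_i}\sum_{m\ge0}\frac{a^m}{m!}f^{(m)}(a)\,\E^\pm_{i,a,m},\qquad
\Phi_i(f)\mapsto\sum_{a\in\PP_i}\sum_{m\ge0}\frac{a^m}{m!}f^{(m)}(a)\,\HH_{i,a,m}.
\]
\item Each $V$ in $\cc_\PP$ carries an action of $\alg$ whose pull-back by $\theta_\PP$ is the given action of $\uqlg$.
\end{enumerate}
\end{thm}

Putting $f=t^n$, multiplying by $z^{-n}$ and summing over $n\in\Z$ turns $f^{(m)}(a)$ into $(\partial/\partial a)^m\delta(a/z)$, where $\delta(u)=\sum_{n\in\Z}u^n$. So $\theta_\PP$ is the map of \cite[Theorem 4.4]{Young}. Composing it with the natural map $\alg\to\acyc$ shows that (ii) holds for $\acyc$ as well.

\section{Proof of Theorem \ref{mainthm}}\label{proofsec}

We match up the quadratic relations in \S\ref{basissec} and prove nilpotence in \S\ref{ordersec}. Parts (i) and (ii) follow in \S\ref{serresec}, and part (iii) in \S\ref{polesec}.

\subsection{A change of basis}\label{basissec}
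Let $R_{i,N}$ be the quotient of $R$ by the ideal generated by $\prod_{a\in\PP_i}(t-a)^N$. By the Chinese remainder theorem, $R_{i,N}=\prod_{a\in\PP_i}\C[t]/(t-a)^N$. Let $\eps_{a,m}$ be the element equal to $(t/a-1)^m$ in the factor labelled $a$ and to $0$ in the others. The $\eps_{a,m}$ with $m<N$ form a basis, and the rest vanish. We have
\begin{equation}\label{epsrules}
1=\sum_a\eps_{a,0},\qquad
\eps_{a,m}\eps_{b,n}=\delta_{ab}\,\eps_{a,m+n},\qquad
t\,\eps_{a,m}=a\,(\eps_{a,m}+\eps_{a,m+1}).
\end{equation}
By Taylor's formula, the class of $f\in R$ is
\begin{equation}\label{taylor}
f=\sum_{a,m}\frac{a^m}{m!}f^{(m)}(a)\,\eps_{a,m}.
\end{equation}

\begin{lem}\label{dictlem}
Let $\cB$ be an algebra, with elements $k_i^{\pm1}$ and linear maps $x_i^\pm,\Phi_i:R\to\cB$ that factor through $R_{i,N}$. These satisfy the quadratic relations if and only if
\[
\K_i^{\pm1}\mapsto k_i^{\pm1},\qquad
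\E^\pm_{i,a,m}\mapsto x_i^\pm(\eps_{a,m}),\qquad
\HH_{i,a,m}\mapsto\Phi_i(\eps_{a,m})
\]
defines a homomorphism $\alg_N\to\cB$.
\end{lem}
\begin{proof}
The quadratic relations are linear in $f$ and in $g$, so they hold if and only if they hold for $f=\eps_{a,m}$ and $g=\eps_{b,n}$. By \eqref{epsrules}, this substitution turns \eqref{U1} into \eqref{A1} and \eqref{U2} into \eqref{A2}.
\end{proof}

Define linear maps $\E_i^\pm,\HH_i:R_{i,N}\to\alg_N$ by $\E^\pm_i(\eps_{a,m})=\E^\pm_{i,a,m}$ and $\HH_i(\eps_{a,m})=\HH_{i,a,m}$. By the lemma, these maps and the $\K_i$ satisfy the quadratic relations.

\subsection{Reordering and nilpotence}\label{ordersec}
For a fixed $i\in I$, let $\cE_a^\pm$ and $\cH_a$ be the subspaces of $\alg_N$ spanned by the $\E^\pm_{i,a,m}$ and by the $\HH_{i,a,m}$, $m\geq0$.

\begin{lem}\label{orderlem}
\leavevmode
\begin{enumerate}[(a)]
\item If $a\neq bq_i^{\pm2}$, then $\cE_a^\pm\cE_b^\pm\subset\cE_b^\pm\cE_a^\pm$ and $\cH_a\cE_b^\pm\subset\cE_b^\pm\cH_a$.
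\item For every $f\in R_{i,N}$, the element $\E_i^\pm(f)$ is nilpotent.
\end{enumerate}
\end{lem}
\begin{proof}
Put $c=q_i^{\pm2}$. The \emph{degree} of a word in the generators is the sum of their third indices. Words of a given length and large degree vanish, so we may use descending induction on the degree. Part (a) follows in this way on solving \eqref{A2} for its first term.

For (b), order $\PP_i$ totally so that $bc\prec b$ whenever both points lie in $\PP_i$. This is possible because $c$ is not a root of unity. Order the pairs $(a,m)$ lexicographically, and work modulo words in the $\E^\pm_{i,a,m}$ of the same length and higher degree. If $(a,m)\succ(b,n)$, then $a\neq bc$, so by \eqref{A2} the word $\E^\pm_{i,a,m}\E^\pm_{i,b,n}$ is congruent to a multiple of $\E^\pm_{i,b,n}\E^\pm_{i,a,m}$. If $(a,m)=(b,n)$, then \eqref{A2} gives $2a(1-c)(\E^\pm_{i,a,m})^2\equiv0$. Thus any word can be sorted, and a word with a repeated letter is congruent to zero. By descending induction, every word of length greater than $N|\PP_i|$ vanishes.
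\end{proof}

\subsection{Integrability and the Serre relations}\label{serresec}
The following standard rank one computation will be used twice.

\begin{lem}\label{sl2lem}
Let $e,e',K$ be elements of an algebra, with $K$ invertible, $e$ nilpotent, and
\[
KeK^{-1}=q_i^2e,\qquad[e,e']=\frac{K-K^{-1}}{q_i-q_i^{-1}}.
\]
Suppose that $[e',X]=0$ and $KXK^{-1}=q_i^nX$, where $n\in\Z$. If $n>0$, then $X=0$. If $n\le0$ and $s=1-n$, then
$\sum_{r=0}^s(-1)^r\binom sr_{q_i}e^{s-r}Xe^r=0$.
\end{lem}
\begin{proof}
Put $X_0=X$ and $X_{k+1}=eX_k-q_i^{n+2k}X_ke$. Since $KX_kK^{-1}=q_i^{n+2k}X_k$, we have
\[
[e',X_{k+1}]=e\,[e',X_k]-q_i^{n+2k}[e',X_k]\,e-[n+2k]_{q_i}X_kK^{-1}.
\]
By induction,
\[
[e',X_k]=-[k]_{q_i}[n+k-1]_{q_i}\,X_{k-1}K^{-1}\qquad(k\geq1).
\]
So $X_k=0$ implies $X_{k-1}=0$ unless $k=1-n$. Since $e$ is nilpotent, $X_k=0$ for large $k$. Hence $X_k=0$ for $k=\max(0,1-n)$. When $n\le 0$, the $q$-binomial theorem identifies $X_s$ with the stated sum.
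\end{proof}

If $f$ is a unit of $R_{i,N}$, then by \eqref{U1} and Lemma \ref{orderlem}(b) the hypotheses on $e,e',K$ hold for
\begin{equation}\label{triple}
(e,e',K)=\big(\E_i^\pm(f),\ \E_i^\mp(f^{-1}),\ \K_i^{\pm1}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}, parts (i) and (ii)]
Let $S(f_1,\dots,f_s;g)\in\alg_N$ be the left side of \eqref{Serre} with $\E$ in place of $x$. Apply Lemma \ref{sl2lem} to \eqref{triple} and $X=\E_j^\pm(g)$, for which $n=C_{ij}$. It gives $S(f,\dots,f;g)=0$ for every unit $f$ of $R_{i,N}$. For arbitrary $f$, the element $f+\lambda$ is a unit for all but finitely many $\lambda\in\C$, and $S(f+\lambda,\dots,f+\lambda;g)$ is a polynomial in $\lambda$. So $S(f,\dots,f;g)=0$ for all $f$. Since $S$ is symmetric and multilinear in $f_1,\dots,f_s$, polarization gives $S=0$.

Evaluating $S$ on basis vectors gives \eqref{sym}, which proves (i). Moreover $\K_i,\E_i^\pm,\HH_i$ now satisfy all the relations of $\uqlg$, so they define homomorphisms $\uqlg\to\alg_N$. By \eqref{taylor} these are given by the formulas in (ii). They are therefore compatible as $N$ varies, and their limit is $\theta_\PP$.
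\end{proof}

\subsection{Poles and pull-backs}\label{polesec}
The definition of $\cc_\PP$ restricts only eigenvalues. The next proposition converts this into a statement about operators.

\begin{prop}\label{poleprop}
Let $V$ be a finite-dimensional $\alg_N$-module, and fix $i\in I$ and $a\in\PP_i$. If every $\HH_{i,a,m}$ acts nilpotently on $V$, then every $\HH_{i,a,m}$ and $\E^\pm_{i,a,m}$ acts by zero.
\end{prop}
\begin{proof}
We identify elements of $\alg_N$ and $\uqlg$ with their images in $\End V$. Let $\cB^0\subset\End V$ be the commutative algebra generated by $\K_i^{\pm1}$ and the $\cH_b$, $b\in\PP_i$. Let $\cB$ be generated by $\cB^0$ and the $\cE_b^\pm$, and let $J=\cB\,\cH_a\cB$. We show that $J$ is nilpotent and that $J=J^2$.

Put $\sigma(b)=-1$ if $b\in\{aq_i^2,aq_i^4,aq_i^6,\dots\}$ and $\sigma(b)=+1$ otherwise. We exchange the roles of raising and lowering operators at the points where $\sigma=-1$, by setting
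\[
\cN^\pm=\sum_{b\in\PP_i}\cE_b^{\pm\sigma(b)}.
\]
We claim that
\begin{equation}\label{incl}
\cH_a\cN^-\subset\cN^-\cH_a,\qquad
\cN^+\cN^-\subset\cN^-\cN^++\cB^0,\qquad
\cB^0\cN^-\subset\cN^-\cB^0.
\end{equation}
By Lemma \ref{orderlem}(a), the only point at which reordering past $\cE_b^{-\sigma(b)}$ can fail is $b^*=bq_i^{-2\sigma(b)}$. The definition of $\sigma$ gives $b^*\neq a$ and $\sigma(b^*)=\sigma(b)$. The first fact proves the first inclusion. The second proves the second inclusion for two factors with the same superscript, since such factors sit at points where $\sigma$ takes opposite values. Factors with opposite superscripts commute modulo $\cB^0$, by \eqref{A1}. Finally, $t\C[t]$ maps onto $R_{i,N}$, so $\cB^0$ is generated by $\K_i^{\pm1}$ and the $\phi^+_{i,n}$, or equally by $\K_i^{\pm1}$ and the $h_i(f)$. By \eqref{hx}, $\ad h_i(f)$ preserves each $\cE_b^\pm$, and the third inclusion follows.

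Choose $f\in t\C[t]$ with class $\sum_b\sigma(b)\eps_{b,0}$, and put $d=h_i(f)$. By \eqref{hx}, $[d,X]=X$ for all $X\in\cN^+$. Let $W$ be a simple $\cB$-module. It is finite-dimensional, so $d$ has an eigenvalue of greatest real part on $W$. The corresponding eigenspace contains a common eigenvector $w$ of $\cB^0$. Then $\cN^+w=0$, and $\cH_aw=0$ because the $\HH_{i,a,m}$ are nilpotent. By the last two inclusions in \eqref{incl}, $\sum_{k\ge0}(\cN^-)^kw$ is a submodule, so it equals $W$. The first inclusion now gives $\cH_aW=0$. Thus $J$ lies in the Jacobson radical of the finite-dimensional algebra $\cB$, and so is nilpotent.

In $\cB/J$, the element $\E^\pm_{i,a,m}$ commutes with $\E_i^\mp(1)$, by \eqref{A1}. Lemma \ref{sl2lem}, applied in $\cB/J$ to \eqref{triple} with $f=1$ and $n=2$, shows that $\E^\pm_{i,a,m}\in J$. Hence $\HH_{i,a,m}=[\E^+_{i,a,m},\E^-_{i,a,0}]\in J^2$, and $J=J^2$. Therefore $J=0$, and $J$ contains all the operators in question.
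\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, part (iii)]
Let $V$ be in $\cc_\PP$. Choose a nonzero polynomial $\chi_i$ annihilating both operators $\pm\ad h_i(t)$ on $\End V$. By \eqref{hx}, $x_i^\pm(\chi_ig)$ acts on $V$ by zero for all $g\in R$, and hence so does $\Phi_i(\chi_ig)=[x_i^+(\chi_ig),x_i^-(1)]$. Let $\QQ_i$ consist of $\PP_i$ and the nonzero roots of $\chi_i$. For large $N$, Lemma \ref{dictlem} makes $V$ a module over $\alg_N(\QQ)$, which pulls back to the given $\uqlg$-module.

Consider a common eigenvector of all the $\K_j$ and $\HH_{j,b,n}$. Let $(\gamma_j(u))_{j\in I}$ be its $\ell$-weight, and let $\lambda_{a,m}$ be the eigenvalue of $\HH_{i,a,m}$. By \eqref{taylor}, $\Phi_i(t^n)$ has eigenvalue $\sum_{a,m}\binom nma^n\lambda_{a,m}$. Multiplying by $u^n$ and summing over $n\ge0$ gives
\begin{equation}\label{pfrac}
\gamma_i(u)=\gamma_i(0)^{-1}+(q_i-q_i^{-1})\sum_{a\in\QQ_i}\sum_{m<N}\lambda_{a,m}\frac{(au)^m}{(1-au)^{m+1}}.
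\end{equation}
If $a\in\QQ_i\setminus\PP_i$, then $\gamma_i(u)$ has no pole at $a^{-1}$, so all $\lambda_{a,m}$ vanish. Every eigenvalue of $\HH_{i,a,m}$ occurs on some common eigenvector, so $\HH_{i,a,m}$ is nilpotent. By Proposition \ref{poleprop}, applied to $\alg_N(\QQ)$, all generators with $a\in\QQ_i\setminus\PP_i$ act by zero. The remaining ones then satisfy the relations of $\alg_N(\PP)$, and the resulting action of $\alg$ pulls back to $V$.
\end{proof}

\begin{rem}
The operator $\ad h_{j,n}$ has the single eigenvalue $\pm\frac1n[nB_{ji}]_q\,a^n$ on the span of the $\E^\pm_{i,a,m}$, $m\ge0$. So these generators shift generalized eigenspaces by an amount depending only on $i$, $a$ and the sign. This is the simple $\ell$-root $A_{i,a}^{\pm1}$ of \cite{Young}.
\end{rem}

\begin{rem}
Proposition \ref{poleprop} takes the place of \cite[Lemma 3.3]{Young}, which asserts that $a\in\PP_i$ whenever two $\ell$-weights of an object of $\cc_\PP$ differ by $A_{i,a}$. That assertion is too strong. In the notation of \cite{Young}, take $\g=\mathfrak{sl}_2$ and $\PP_1=\{q^2,q^{-2}\}$. Then $L(Y_{1,q^2})\oplus L(Y_{1,q^{-2}})$ lies in $\cc_\PP$ and has $\ell$-weights $Y_{1,q^2}$ and $Y_{1,1}^{-1}$, whose ratio is $A_{1,1}$.
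\end{rem}

\section{The cyclic relations: a counterexample}\label{cycsec}

This section is not used in the proof above. It shows that Theorem \ref{mainthm}(iii) is false with $\acyc$ in place of $\alg$.

\subsection{Uniqueness of the $\ell$-root operators}
\begin{lem}\label{uniqlem}
An object $V$ of $\cc_\PP$ is the pull-back of a representation of $\acyc$ if and only if the operators $\E^\pm_{i,a,m}$ constructed in \S\ref{polesec} satisfy \eqref{cyc}.
\end{lem}
\begin{proof}
The condition is clearly sufficient. Conversely, let $\rho:\acyc\to\End V$ pull back to $V$. We do not assume that $\rho$ is continuous. The maps $\E_i^\pm$ induce linear maps from $\widehat R_i=\varprojlim R_{i,N}=\prod_{a\in\PP_i}\C[[t-a]]$ to $\acyc$. The identity $[h_i(t),\E_i^\pm(g)]=\pm\E_i^\pm(tg)$ holds for all $g\in\widehat R_i$, because it holds in every truncation. With $\chi_i$ as in \S\ref{polesec}, it follows that $\rho\circ\E_i^\pm$ kills $\chi_i\widehat R_i$. So this map factors through $R_{i,N}$ for large $N$, and is determined by its values on $R$. These values are the operators $x_i^\pm(g)$ on $V$. Hence the $\rho(\E^\pm_{i,a,m})$ are the operators of \S\ref{polesec}.
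\end{proof}

\subsection{An example in rank two}
We use the following part of the Chari--Pressley classification \cite{CP}. Let $p_i(u)$, $i\in I$, be polynomials with constant term $1$. Then there is a finite-dimensional simple $\uqlg$-module in which the vectors killed by all $x^+_{i,n}$ form a line $\C v$, and $v$ has $\ell$-weight $\gamma_i(u)=q_i^{\deg p_i}\,p_i(q_i^{-2}u)/p_i(u)$.

Take $\g=\mathfrak{sl}_3$, $p_1=(1-u)^3(1-q^2u)^2$ and $p_2=1$, and call this module $V$. Then
\begin{equation}\label{hw}
\gamma_1(u)=q^5\frac{(1-q^{-2}u)^3}{(1-u)(1-q^2u)^2},\qquad\gamma_2(u)=1.
\end{equation}
Choose finite sets $\PP_1\supset\{1,q^2\}$ and $\PP_2\supset\{q\}$ large enough that $V$ lies in $\cc_\PP$.

\begin{prop}
The module $V$ is not the pull-back of a representation of $\acyc$.
\end{prop}
\begin{proof}
Regard $V$ as an $\alg_N$-module as in \S\ref{polesec}, and put
\[
X_m=\E^-_{1,1,m},\qquad X'_m=\E^-_{1,q^2,m},\qquad Z_m=\E^-_{2,q,m}.
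\]
One instance of \eqref{A2} is
\begin{equation}\label{ZX}
(q-q^3)Z_nX'_m+qZ_{n+1}X'_m-q^3Z_nX'_{m+1}=q^2\big(X'_mZ_{n+1}-X'_{m+1}Z_n\big).
\end{equation}
We first check that, for all $m,n\geq0$,
\begin{equation}\label{facts}
Z_nv=0,\qquad Z_nX'_mv=0,\qquad\HH_{2,q,n}X_0v=X_nv.
\end{equation}
By \eqref{pfrac} and \eqref{hw}, $\K_2v=v$ and $\HH_2(f)v=0$ for all $f$. So $Z_nv$ is killed by all the raising operators and lies in $\C v$. As $\K_2$ acts on it by $q^{-2}$, it is zero. The second equation then follows from \eqref{ZX} by descending induction on $m+n$. For the third, \eqref{U1} and \eqref{U2} give
\[
\HH_2(1)\E_1^-(g)v=\E_1^-(g)v,\qquad\HH_2(tf)\E_1^-(g)v=q\,\HH_2(f)\E_1^-(tg)v.
\]
Hence $\HH_2(f)\E_1^-(g)v=\E_1^-\big(f(qt)g\big)v$ for every polynomial $f$. Now take $g=\eps_{1,0}$ and let $f$ represent $\eps_{q,n}$.

By Lemma \ref{uniqlem}, it suffices to show that \eqref{cyc} fails on $V$. Suppose that it holds. For the lower sign and $(i,j,b)=(1,2,q)$, it gives
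\[
X_0X'_mZ_n-[2]_qX'_mZ_nX_0+Z_nX_0X'_m=0.
\]
Subtracting this from \eqref{sym}, which holds by Theorem \ref{mainthm}(i), leaves
\[
X'_mX_0Z_n-[2]_qX_0Z_nX'_m+Z_nX'_mX_0=0.
\]
With \eqref{facts}, this shows that $Z_nX'_mX_0v=0$ for all $m,n$. So \eqref{ZX} with $m=n=0$, applied to $X_0v$, yields
\[
X'_0Z_1X_0v=X'_1Z_0X_0v.
\]
Applying $\E^+_{2,q,0}$ and using \eqref{A1} and \eqref{facts}, we obtain $X'_0X_1v=X'_1X_0v$. Applying $\E^+_{1,q^2,0}\E^+_{1,1,0}$ then gives
\[
\lambda_{q^2,0}\,\lambda_{1,1}=\lambda_{q^2,1}\,\lambda_{1,0},
\]
where $\lambda_{a,m}$ is the eigenvalue of $\HH_{1,a,m}$ on $v$. But $\gamma_1(u)$ has a simple pole at $u=1$ and a double pole at $u=q^{-2}$. By \eqref{pfrac}, $\lambda_{1,1}=0$, while $\lambda_{1,0}$ and $\lambda_{q^2,1}$ are nonzero. This is a contradiction.
\end{proof}

\begin{rem}
In particular \eqref{sym} does not imply \eqref{cyc}. The proof of \cite[Proposition 5.4]{Young} rewrites the symmetrized sum by applying an invertible operator to each term of the cyclic sum. To conclude, it needs this operator to be the same for every $r$, and the example shows that this cannot be arranged.
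\end{rem}

\end{document}
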